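# Maturation, Senescence and Global Stability of the Age-Structured Chemostat

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the positive equilibrium of the age-structured chemostat with substrate dynamics and constant dilution rate $D$. We prove global exponential stability for infinite-dimensional classes of age profiles, under conditions that involve neither the shape of the kinetics nor the inlet concentration. For the model of Toth and Kot, with mortality rate $L$ and a general maternity function, the results are as follows. Every nondecreasing maternity function gives global stability if $L\le D/2$, however late or abrupt maturation is. Every smooth concave one does so for all $L$. A completely monotone one does so if the birth rate of a newborn at equilibrium is less than $5D+L+4\sqrt{D(D+L)}$. For $L=0$ this threshold is $9D$, and it is optimal. The maturation theorem also allows age-dependent mortality and consumption. A further explicit condition covers birth and consumption profiles of arbitrary shape.

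## 1. Introduction

In the classical one-species chemostat with increasing kinetics, the positive equilibrium attracts all positive solutions [13]. Age structure can destroy this property. Toth and Kot [14] found limit cycles in a model where all individuals consume substrate at the same rate and fertility depends on age. The basic question is which life histories preserve global stability.

The question is well understood when reproduction and consumption have the same age profile. For linear kinetics the model is then the infection-age model of Magal, McCluskey and Webb [11], whose Lyapunov functional gives global stability; see [4] for several competing strains. When the profiles differ, the cancellation behind that functional is lost. Linearization gives local results [3], [14], and feedback stabilization is studied in [6], [7].

To our knowledge, the best global result for different profiles and constant dilution is due to Karafyllis, Theodosis and Krstic [9]. They assume that the two kernels solve a linear differential system up to nonnegative residuals. Their stability conditions restrict weighted norms of the residuals and involve the kinetics and nine auxiliary constants. For exponentially decreasing fertility, the residuals vanish and the conditions become explicit. That case reduces to three ordinary differential equations.

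We prove three theorems for kernels that need not be close to any such finite-dimensional case.

* Theorem 1 treats *maturation*, where reproduction per unit of consumption increases with age. Neither the length nor the shape of the maturation period is restricted.
* Theorem 2 treats *senescence*, where this ratio is completely monotone. The explicit threshold that [9] obtains for one exponential holds for the whole class, and only the fertility of newborns enters. It is optimal in the absence of mortality.
* Theorem 3 treats kernels of arbitrary shape whose ratio varies within an explicit factor.

In each case the exponential rate is independent of the initial condition. Except where optimality is stated, our conditions are only sufficient.

The proofs build on several known ideas: the functional of [11], the ratio variables of [9], the weighted sums used for the secant criterion [1], the inversion of log-convex kernels [2], [5], functionals for monotone kernels in the style of [10], and persistence arguments in the style of [12]. There are two main new steps. For maturation, a bound on all bounded entire solutions that is independent of the kinetics and of the delay lets an entropy term absorb the mismatch between the kernels. For senescence, a passivity inequality for the age distribution is shown to survive the mixing of exponentials with no loss in the constant.

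Section 2 describes the model and Section 3 states the results. Section 4 applies them to the model of [14]. Section 5 contains the proofs, and Section 6 lists the questions that remain open.

**Notation** We use the following conventions.

* $\mathbb R_+=[0,\infty)$, $\langle k,f\rangle=\int_0^\infty kf\,da$, and $f[t]=f(t,\cdot)$. The norm of $L^p(\mathbb R_+)$ is $\|\cdot\|_p$.
* For a finite measure or integrable function $P$ on $\mathbb R_+$, we write $(P*v)(t)=\int v(t-a)P(da)$, $\bar P(a)=P((a,\infty))$ and $\hat P(\lambda)=\int e^{-\lambda a}P(da)$. Functions on $\mathbb R_+$ are extended by zero.
* $\Phi(x)=x-1-\ln x$ and $\Psi(x)=x\ln x-x+1$ for $x>0$. Both are convex and nonnegative.
* A bounded continuous function is *completely monotone* if it equals $\int e^{-ca}\,\pi(dc)$ for a finite nonnegative measure $\pi$ on $\mathbb R_+$.

## 2. The Age-Structured Chemostat Model

The population density $f(t,a)$ and the substrate concentration $S(t)$ satisfy

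$$\partial_tf+\partial_af=-(\beta(a)+D)f,\qquad f(t,0)=\mu(S(t))\langle k,f[t]\rangle,\tag{2.1}$$

$$\dot S=D(S_{in}-S)-\mu(S)\langle q,f[t]\rangle .\tag{2.2}$$

Here $D,S_{in}>0$ are constants. The mortality $\beta$, the birth kernel $k$, the consumption kernel $q$ and the kinetics $\mu$ are bounded, continuous and nonnegative on $\mathbb R_+$. Neither $k$ nor $q$ vanishes identically, $\mu$ is $C^1$, $\mu(0)=0$, and $\mu(S)>0$ for $S>0$.

As in [8], [9], the state space $X$ consists of the pairs $(f,S)$ such that $S\in(0,S_{in})$, the function $f\in L^1(\mathbb R_+)$ is continuous and positive and tends to zero at infinity, and $f(0)=\mu(S)\langle k,f\rangle$.

**Properties**:

1) Every $(f_0,S_0)\in X$ generates a unique global weak solution in $X$. It is given by integration along characteristics and has the semigroup property [8, Theorem 1, Corollary 1, Lemma 1, Proposition 1].

2) Let $r(a)=\exp(-Da-\int_0^a\beta)$. If $S^*\in(0,S_{in})$ satisfies $\mu(S^*)\langle k,r\rangle=1$, then $(f^*,S^*)$ is an equilibrium, where

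$$f^*=\frac{D(S_{in}-S^*)}{\mu(S^*)\langle q,r\rangle}\,r .$$

Put $d(t)=\|f[t]-f^*\|_1+|S(t)-S^*|$. By [8, Theorem 2], applied with the equilibrium as reference solution, there is $\chi>0$ such that every solution satisfies

$$d(t)\le e^{\chi t}d(0).\tag{2.3}$$

3) The age distributions of reproduction and consumption at equilibrium are the probability densities

$$K=\frac{kr}{\langle k,r\rangle},\qquad Q=\frac{qr}{\langle q,r\rangle}.$$

Both are $O(e^{-Da})$. Put $u(t)=f(t,0)/f^*(0)$ for $t\ge0$ and $u(-a)=f_0(a)/f^*(a)$ for $a>0$. Then $f(t,a)=f^*(a)u(t-a)$. Define

$$y=\frac{S_{in}-S}{S_{in}-S^*},\qquad y_{\max}=\frac{S_{in}}{S_{in}-S^*},\qquad G(y)=\frac{\mu(S)}{\mu(S^*)} .$$

The model becomes

$$u=g\xi,\qquad \dot y=D(g\zeta-y),\qquad\text{where }\ \xi=K*u,\quad \zeta=Q*u,\quad g=G(y).\tag{2.4}$$

The equilibrium is $u\equiv y\equiv1$.

4) The *reproductive value* of a profile $f$ is

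$$V(f)=\int_0^\infty \bar K(a)\frac{f(a)}{f^*(a)}\,da .$$

The weight $\bar K/f^*$ is bounded, and $V>0$ on $X$. Along solutions $V=\bar K*u$, so

$$\dot V=u-\xi=(g-1)\xi .\tag{2.5}$$

## 3. Main Results

The following assumptions are in force throughout.

**(A)** *There is $R>0$ such that $k\le Rq$.*

**(M)** *There is $S^*\in(0,S_{in})$ with $\mu(S^*)\langle k,r\rangle=1$ and $\mu'(S^*)>0$, and $(S-S^*)(\mu(S)-\mu(S^*))>0$ for all $S\in[0,S_{in}]\setminus\{S^*\}$.*

Assumption (A) is taken from [9]. Assumption (M) holds whenever $\mu'>0$ and a positive equilibrium exists. It also allows non-monotone kinetics.

**Definition 1:** *The equilibrium is globally exponentially stable (GES) if there are $\gamma>0$ and a nondecreasing function $C$ such that every solution in $X$ satisfies, for all $t\ge0$,*

$$d(t)\le C_0e^{-\gamma t}d(0),\qquad \|f[t]-f^*\|_\infty\le e^{-\gamma t}\max\big(\|f_0-f^*\|_\infty,\;C_0\,d(0)\big),\tag{3.1}$$

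*where $C_0=C\big(\|f_0\|_1+1/V(f_0)\big)$.*

The dependence on $1/V(f_0)$ accounts for the slow escape from washout.

**Theorem 1 (maturation):** *Suppose that $Q$ is positive, $C^2$ and log-convex, and that $k/q$ is nondecreasing. Suppose also that one of the following holds:*

*(i) $Q(0)\le 3D/2$;*

*(ii) $Q(a)=\kappa e^{-\kappa a}$ for some $\kappa$, the ratio $k/q$ is $C^1$, and $e^{-\kappa a}(k/q)'(a)$ is nonincreasing.*

*Then the equilibrium is GES.*

**Theorem 2 (senescence):** *Suppose that $Q(a)=(D+L)e^{-(D+L)a}$ with $L\ge0$, and that $k/q$ is completely monotone. If*

$$\mu(S^*)k(0)<5D+L+4\sqrt{D(D+L)},\tag{3.2}$$

*then the equilibrium is GES.*

**Theorem 3 (arbitrary shapes):** *Suppose that $Rq/c\le k\le Rq$ for some $c\ge1$. If*

$$\Lambda\,(e^{c-1}-c)<2,\qquad\text{where }\ \Lambda=\frac{R\,\mu(S^*)\|q\|_\infty}{D},\tag{3.3}$$

*then the equilibrium is GES.*

**Remarks on Theorems 1–3:**

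**(a)** Since $\mu(S^*)=1/\langle k,r\rangle$, the hypotheses of the three theorems involve only $k,q,\beta$ and $D$. Each conclusion therefore holds for all $\mu$ and $S_{in}$ satisfying (M).

**(b)** In Theorem 1(i), no bound is imposed on the derivative of $k/q$, and $k$ may vanish on an arbitrarily long initial interval. If $q$ is constant and $\beta$ is $C^1$ and nonincreasing, then $Q$ is log-convex and $Q(0)=D+\langle\beta,r\rangle/\|r\|_1$. Condition (i) then says that the mean mortality is at most $D/2$.

**(c)** Conditions (i) and (ii) are needed only for the global statement. The proof shows that the linearization is exponentially stable without them.

**(d)** Theorem 3 needs no monotonicity or differentiability of the kernels. For $c=1$, condition (3.3) always holds, which gives the case of proportional kernels.

## 4. Illustrative Example

Consider the model of [14] with a general maternity function:

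$$q\equiv1,\qquad\beta\equiv L\ge0,\qquad k\ \text{bounded and continuous}.\tag{4.1}$$

Assumption (A) holds, and $Q(a)=(D+L)e^{-(D+L)a}$.

**Corollary 1:** *For (4.1), under (M), the equilibrium is GES in each of the following cases:*

*(a) $k$ is nondecreasing and $L\le D/2$;*

*(b) $k$ is $C^1$ and concave;*

*(c) $k$ is completely monotone and (3.2) holds;*

*(d) $L=0$ and $\sup k\le2\inf k$.*

By (a), when mortality is moderate, sustained oscillations require fertility to decrease somewhere with age. A maturation delay alone cannot produce them.

Case (c) includes power laws $Y(1+a)^{-p}$ and positive sums of exponentials with arbitrarily fast components. For $k=Ye^{-\tilde ka}$ we have $\mu(S^*)k(0)=D+L+\tilde k$. Condition (3.2) then becomes $\tilde k^2<8D(2L+\tilde k)$, which is the condition of [9, Proposition 1].

For $L=0$, condition (3.2) reads $\mu(S^*)k(0)<9D$. At its initial birth rate, a newborn would produce fewer than nine offspring in one residence time. The number nine cannot be increased. This follows from the linear analysis of [14], and we include the short argument.

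**Proposition 1:** *Consider (4.1) with $L=0$, $k=Ye^{-\tilde ka}$ and $\mu'>0$. If $\mu(S^*)k(0)>9D$ and $S_{in}=S^*+\mu(S^*)/\mu'(S^*)$, then the equilibrium is unstable.*

## 5. Proofs

If $P$ is a finite measure with finite first moment and $v$ is bounded and continuous on $\mathbb R$, then

$$\frac{d}{dt}(\bar P*v)=P(\mathbb R_+)\,v-P*v .\tag{5.1}$$

We use this repeatedly. By (M), $G>1$ on $[0,1)$ and $0<G<1$ on $(1,y_{\max})$. Hence $g-1$ and $\ln g$ have the sign of $1-y$.

A *permanent solution* is a continuous pair $(u,y)$ that satisfies (2.4) on all of $\mathbb R$, with

$$0<\inf u\le\sup u<\infty,\qquad 0<\inf y\le\sup y<y_{\max}.$$

For such a solution, $y$, $\xi$ and $u$ are uniformly continuous. Thus every sequence of its time shifts has a subsequence that converges locally uniformly to a permanent solution with the same bounds.

The first two lemmas reduce GES to a statement about permanent solutions.

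**Lemma 1:** *Let $(u^j,y^j)$ be solutions whose initial data satisfy $\|f_0\|_1+1/V(f_0)\le b$, and let $t_j\to\infty$. Then a subsequence of $(u^j,y^j)(t_j+\cdot)$ converges locally uniformly to a permanent solution.*

**Proof of Lemma 1:** All constants in this proof depend only on $b$ and the model.

*Step 1: bounds.* Integrating (2.1) over age and using (A) gives

$$\frac{d}{dt}\big(RS+\|f\|_1\big)\le D\big(RS_{in}-RS-\|f\|_1\big).$$

Hence $\|f[t]\|_1$, $\xi$, $\zeta$ and $u$ are at most $C$ for $t\ge0$. By (2.5), $\dot V\ge-C$, so $V(t_0)\ge1/(2b)$ for some $t_0>0$. Since $\mu(S)\le CS$, we have $\dot S\ge DS_{in}-CS$. Thus $S$ is bounded away from zero for $t\ge t_0$, and $g\ge g_0$ there for some $g_0\in(0,1]$.

*Step 2: $V$ decays at most exponentially.* Fix $s_0>0$ with $\bar K(s_0)\ge1/2$. Let $t\ge t_0$ and $0\le s\le s_0$, and put

$$\tilde V=\int_{-\infty}^t\bar K(t+s-\tau)u(\tau)\,d\tau .$$

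Then $0\le V(t)-\tilde V\le\int_t^{t+s}\xi$. Therefore

$$V(t+s)\ge\tilde V+\frac12\int_t^{t+s}u\ \ge\ \tilde V+\frac{g_0}2\big(V(t)-\tilde V\big)\ \ge\ \frac{g_0}{2}V(t).$$

Iterating gives $V(t+s)\ge(g_0/2)^{1+s/s_0}V(t)$ for all $s\ge0$.

*Step 3: $V$ is bounded below.* Suppose that $V\le\varepsilon$ on an interval $[t',t'']\subset[t_0,\infty)$. For $t$ in this interval, $\int_{t-s_0}^tu\le2V(t)\le2\varepsilon$. Since $Q=O(e^{-Da})$, it follows that

$$\zeta(t)\le C\big(\varepsilon+e^{-D(t-t')}\big),\qquad y(t)\le C\big(\varepsilon+(1+t-t')e^{-D(t-t')}\big).$$

Choose $\varepsilon\le1/(2b)$ and $T$ so that the last bound is at most $1$ when $t\ge t'+T$. By (2.5), $V$ is then nondecreasing on $[t'+T,t'']$.

If $V(t'')<\varepsilon$ at some $t''>t_0$, take for $t'$ the last earlier time at which $V=\varepsilon$. Step 2 then gives $V(t'')\ge v_0:=\varepsilon(g_0/2)^{1+T/s_0}$. Hence $V\ge v_0$ on $[t_0,\infty)$.

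*Step 4: the limit.* The shifted functions $y^j$ are uniformly Lipschitz. The initial data contribute $O(e^{-Dt})$ to $\xi^j$, $\zeta^j$ and $V^j$. The remaining parts are convolutions of uniformly bounded functions with fixed $L^1$ kernels, so they are equicontinuous. Since $u^j=G(y^j)\xi^j$, a subsequence converges locally uniformly to a bounded solution of (2.4) on $\mathbb R$. The limit satisfies $\sup y<y_{\max}$, $g\ge g_0$ and $\bar K*u\ge v_0$.

Since $u$ is bounded and $\bar K\le1$ is integrable, there is $T'$ such that $\int_{t-T'}^tu\ge v_0/2$ for all $t$. The continuous function $K$ is positive on an interval. So some convolution power $K^{*n}$ has a positive lower bound on an interval of length $T'$. The inequality $u\ge g_0^nK^{*n}*u$ now gives $\inf u>0$. Finally,

$$y(t)=D\int_0^\infty e^{-Da}(g\zeta)(t-a)\,da,\tag{5.2}$$

so $\inf y>0$. ◁

Define

$$m=-DG'(1)>0,\qquad\Delta(\lambda)=(\lambda+D+m)\big(1-\hat K(\lambda)\big)+m\hat Q(\lambda).$$

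**Lemma 2:** *Suppose that a function $W(t)$ is assigned to each permanent solution. Suppose that the assignment commutes with time shifts and is continuous, for each $t$, under locally uniform convergence of permanent solutions with common bounds. Assume that:*

*(a) $W$ is always nonincreasing, and is constant only if $u\equiv y\equiv1$;*

*(b) $\Delta$ has no zero with $\operatorname{Re}\lambda\ge0$.*

*Then the equilibrium is GES.*

**Proof of Lemma 2:** Take a permanent solution. Along any limit of its shifts to $+\infty$ or $-\infty$, the function $W$ is constant and equal to $W(+\infty)$ or $W(-\infty)$, respectively. By (a), these limits are the equilibrium. Hence $W(-\infty)=W(+\infty)$, so $W$ is constant and the solution itself is the equilibrium.

We also have

$$\|f[t]-f^*\|_1\le\int_0^tf^*(a)|u(t-a)-1|\,da+e^{-Dt}\|f_0-f^*\|_1.\tag{5.3}$$

Together with Lemma 1, this shows that $d(t)\to0$ uniformly over initial data with $\|f_0\|_1+1/V(f_0)\le b$.

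Next consider a solution with $d(t)\le\varepsilon_0$ for all $t\ge0$. Put $\eta=y-1$, and let $v=u-1$ for $t\ge0$ and $v=0$ for $t<0$. Given $\varepsilon>0$, if $\varepsilon_0$ is small enough, then (2.4) reads

$$v=K*v-\frac mD\eta+F_1,\qquad\dot\eta=-(D+m)\eta+D\,Q*v+F_2,$$

with $|F_i(t)|\le Ce^{-Dt}d(0)+\varepsilon|\eta(t)|$. Solve the second equation for $\eta$ and substitute in the first. This gives

$$v=A*v+F_3,\qquad A=K-m\,e^{-(D+m)(\cdot)}*Q,\qquad 1-\hat A=\frac{\Delta}{\lambda+D+m}.$$

The function $1-\hat A$ is analytic for $\operatorname{Re}\lambda>-D$, and it tends to $1$ as $|\lambda|\to\infty$ in $\operatorname{Re}\lambda\ge-D/2$. By (b), it has no zero in $\operatorname{Re}\lambda\ge-\gamma$ for some $\gamma\in(0,D/2)$.

The Paley–Wiener theorem [5, Chapter 2, Theorem 4.1] states that a kernel $B\in L^1(\mathbb R_+)$ with $1-\hat B\ne0$ on $\operatorname{Re}\lambda\ge0$ has an integrable resolvent. Apply it to $B=e^{\gamma t}A$. In the norm $|v|_T=\sup_{0\le t\le T}e^{\gamma t}|v(t)|$ we obtain

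$$|v|_T+|\eta|_T\le C\big(d(0)+\varepsilon|\eta|_T\big),$$

with $C$ independent of $T$ and $\varepsilon$. Fix $\varepsilon\le1/(2C)$. Then (5.3) gives $d(t)\le Ce^{-\gamma t}d(0)$.

A general solution satisfies $d\le\varepsilon_0$ after a time that depends only on $b$. Using (2.3) up to that time gives the first estimate in (3.1). The second follows from $f(t,a)-f^*(a)=f^*(a)(u(t-a)-1)$ and $|u(t)-1|\le Cd(t)$. ◁

The functionals $W$ below are built from continuous functions and integrals against finite measures. They have the required continuity by dominated convergence. We therefore check only (a) and (b).

The proof of Theorem 1 needs two more lemmas. The first is a form of the known inversion formula for log-convex kernels [2], [5].

**Lemma 3:** *Let $Q$ be positive, $C^2$ and log-convex, let $k/q$ be nondecreasing, and put $Q_0=Q(0)$. There are an integrable function $\nu\ge0$ and a probability measure $P$, both with finite first moment, such that $K=P*Q$ and*

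$$\frac1{\hat Q(\lambda)}=1+\frac\lambda{Q_0}+\int_0^\infty\nu(a)(1-e^{-\lambda a})\,da,\qquad\operatorname{Re}\lambda\ge0.\tag{5.4}$$

*Every permanent solution satisfies $\xi=P*\zeta$ and*

$$\frac{\dot\zeta}{Q_0}=u-\zeta+\int_0^\infty\nu(a)\big(\zeta(t-a)-\zeta(t)\big)\,da,\qquad\dot\zeta\le Q_0u-D\zeta .\tag{5.5}$$

**Proof of Lemma 3:** The function $h=-Q'/Q$ is nonincreasing. Since $Q=O(e^{-Da})$, we have $h\ge D$. Let $\nu$ be the continuous solution of

$$Q_0\nu(t)=-\frac{h'(t)Q(t)}{Q_0}+\int_0^t\big(h(t-a)-h(t)\big)Q(t-a)\nu(a)\,da .$$

The source term and the kernel are nonnegative, so $\nu\ge0$. The function $E=Q_0\,Q*\nu-(h(0)-h)Q$ satisfies $E(0)=0$ and $E'=-hE$. Hence $E\equiv0$, that is,

$$Q'=-h(0)Q+Q_0\,Q*\nu .\tag{5.6}$$

It follows that $\nu$ has finite first moment and that $\int\nu=h(0)/Q_0-1$. The Laplace transform of (5.6) gives (5.4). Both relations in (5.5) follow from $\dot\zeta=Q_0u+Q'*u$, using (5.6) and $Q'\le-DQ$.

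Let $\psi=K/Q$. It is nondecreasing and, by (A), bounded. By (5.4), $\hat K/\hat Q$ is the Laplace transform of

$$P=\frac{dK+h(0)K\,dt}{Q_0}-(\nu*K)\,dt,$$

where $dK$ includes the atom $K(0)\delta_0$. Substituting $K=\psi Q$ and using $E\equiv0$, we find

$$P=\frac{Q}{Q_0}\,d\psi+\left(\int_0^t\nu(a)Q(t-a)\big(\psi(t)-\psi(t-a)\big)\,da\right)dt\ \ge0,\tag{5.7}$$

where $d\psi$ includes $\psi(0)\delta_0$. Since $K=P*Q$, the measure $P$ has mass one and finite first moment. ◁

The next inequality is proved in the Appendix.

**Lemma 4:** *For all $g>0$ and $x,z\in(0,3]$,*

$$\Phi(gx/z)-(g-1)x+zg\ln g\ge0 .$$

**Proof of Theorem 1:** By Lemma 3,

$$\Delta=(\lambda+D+m)\,\hat Q\left(\frac1{\hat Q}-\hat P+\frac m{\lambda+D+m}\right).$$

For $\operatorname{Re}\lambda\ge0$, formula (5.4) gives $\operatorname{Re}(1/\hat Q)\ge1\ge|\hat P|$. The last factor thus has positive real part, which proves (b).

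To prove (a), take a permanent solution and put $U(y)=-D^{-1}\int_1^y\ln G$. Then

$$\frac{d}{dt}U(y)=-\zeta g\ln g+\ln g-(1-y)\ln g .\tag{5.8}$$

In each case we construct $W$ such that

$$\dot W\le-(1-y)\ln g\le0.\tag{5.9}$$

This suffices. If $W$ is constant, then $y\equiv1$, so $g\equiv1$ and $\zeta\equiv1$. Hence $u=\xi=P*\zeta\equiv1$.

*Case (i).* Let $M=\sup\zeta$, so that $\xi\le M$. We first show that $M\le3$. Put $I=\zeta^2-2Q_0My/D$. By (2.4) and (5.5),

$$\dot I\le2\zeta(Q_0gM-D\zeta)-2Q_0M(g\zeta-y)=-D\zeta^2-DI\le-DI .$$

The terms containing $g$ have cancelled. Since $I$ is bounded on $\mathbb R$, it follows that $I\le0$, that is, $\zeta^2\le2Q_0My/D$.

Pass to a limit of shifts for which $\zeta(0)=M$. For this limit $\dot\zeta(0)=0$, so (5.5) gives $u(0)\ge M$. Since $u(0)\le g(0)M$, we get $g(0)\ge1$ and hence $y(0)\le1$. Therefore

$$M\le2Q_0/D\le3.$$

Now return to the original solution and define

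$$W=\frac{\Phi(\zeta)}{Q_0}+(\bar\nu+\bar P)*\Phi(\zeta)+U(y).$$

Differentiate using (5.1), (5.5) and (5.8). With $\zeta_a=\zeta(t-a)$, the terms containing $\nu$ add up to

$$-\int_0^\infty\nu(a)\big[\Phi(\zeta_a)-\Phi(\zeta)-\Phi'(\zeta)(\zeta_a-\zeta)\big]\,da\le0 .$$

Jensen's inequality gives $P*\Phi(\zeta)\ge\Phi(\xi)$. Hence

$$\begin{aligned}\dot W&\le(1-1/\zeta)(u-\zeta)+\Phi(\zeta)-\Phi(\xi)-\zeta g\ln g+\ln g-(1-y)\ln g\\&=-\big[\Phi(g\xi/\zeta)-(g-1)\xi+\zeta g\ln g\big]-(1-y)\ln g .\end{aligned}$$

Since $\xi,\zeta\le3$, Lemma 4 gives (5.9).

*Case (ii).* Here $\nu=0$ and $\dot\zeta=\kappa(u-\zeta)$. By (5.7), $P=\psi(0)\delta_0+p(a)\,da$, where $p=e^{-\kappa a}\psi'$ is nonnegative, nonincreasing and integrable. Let $\pi=-dp$, a finite nonnegative measure with tail $p$. Convexity gives $\Psi(\zeta)-\Psi(\zeta_a)\le(\zeta-\zeta_a)\ln\zeta$. Hence, by (5.1),

$$\frac d{dt}\,P*\Psi(\zeta)=\psi(0)\dot\zeta\ln\zeta+\int\big(\Psi(\zeta)-\Psi(\zeta_a)\big)\pi(da)\le\dot\xi\ln\zeta .$$

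By (5.1) again,

$$\frac d{dt}\,\bar K*\Phi(u)=u-\xi-\ln g-J,\qquad J:=\ln\xi-K*\ln u\ge0 .\tag{5.10}$$

Define

$$W=\bar K*\Phi(u)+U(y)+\kappa^{-1}\big(\zeta+P*\Psi(\zeta)-\xi\ln\zeta\big).$$

The derivative of the last term is at most $(u-\zeta)(1-\xi/\zeta)$. Moreover, $\zeta g\ln g\ge(g-1)\zeta=u\zeta/\xi-\zeta$. Adding (5.8) and (5.10), we obtain

$$\dot W\le-u\left(\frac\xi\zeta+\frac\zeta\xi-2\right)-(1-y)\ln g ,$$

which implies (5.9). ◁

**Proof of Theorem 2:** Choose the unit of time so that $D+L=1$, and put $s=\sqrt D$. Complete monotonicity gives

$$K(a)=\int_{[1,\infty)}\sigma e^{-\sigma a}\,p(d\sigma)$$

for a probability measure $p$ with mean $N=K(0)=\mu(S^*)k(0)$. Condition (3.2) says that $N-1<4s^2+4s$. Fix $H$ with $N-1<H<4s^2+4s$. Expanding both sides shows that

$$\begin{aligned}&\Big(1+\frac1s\Big)\Big(-x_1x_3-\frac{x_1^2}H\Big)+(x_2+x_3)(x_1-x_3-s^2x_2)+(1+s)^2x_2x_3\\&\qquad=-\Big(x_3+\frac{x_1}{2s}-sx_2\Big)^2-c_0x_1^2,\end{aligned}\tag{5.11}$$

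where $c_0=(1+1/s)/H-1/(4s^2)>0$.

*Step 1: the age distribution.* For a permanent solution, put

$$\rho=\frac\xi\zeta,\qquad n=\frac u\zeta=g\rho,\qquad\rho_\sigma=\frac1\zeta\int_0^\infty\sigma e^{-\sigma a}u(t-a)\,da .$$

Then $\rho=\int\rho_\sigma\,dp$, $\rho_1=1$, $\dot\zeta/\zeta=n-1$ and $\dot\rho_\sigma=\sigma(n-\rho_\sigma)-\rho_\sigma(n-1)$. For $\sigma>1$ it follows that

$$\frac d{dt}\frac{\Phi(\rho_\sigma)}{\sigma-1}=(\rho_\sigma-1)(n-1)-\frac{n(\rho_\sigma-1)^2}{(1-1/\sigma)\rho_\sigma}.\tag{5.12}$$

The $\rho_\sigma$ are bounded above and away from zero, uniformly in $\sigma$ and $t$. They also satisfy $|\rho_\sigma-1|\le C\min(1,\sigma-1)$. Hence

$$W_1=\int_{\sigma>1}\frac{\Phi(\rho_\sigma)}{\sigma-1}\,dp$$

has a bounded integrand and can be differentiated under the integral sign.

The key observation is that $\rho_\sigma/\sigma$ decreases in $\sigma$. Chebyshev's integral inequality therefore gives

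$$\rho=\int\sigma\,\frac{\rho_\sigma}{\sigma}\,dp\le N\int\frac{\rho_\sigma}{\sigma}\,dp .$$

Consequently $\int(1-1/\sigma)\rho_\sigma\,dp\le(1-1/N)\rho\le\rho H/(H+1)$. By the Cauchy–Schwarz inequality,

$$\int_{\sigma>1}\frac{(\rho_\sigma-1)^2}{(1-1/\sigma)\rho_\sigma}\,dp\ \ge\ \Big(1+\frac1H\Big)\frac{(\rho-1)^2}\rho .$$

Put

$$x_1=\rho-1,\qquad x_2=\frac\zeta y-\frac1g,\qquad x_3=\frac1g-1 .$$

Since $n-1=g(x_1-x_3)$, integrating (5.12) against $p$ yields

$$\dot W_1\le g\Big(-x_1x_3-\frac{x_1^2}H\Big).$$

*Step 2: the substrate.* We have $\dot y/y=s^2gx_2$ and $\zeta/y-1=x_2+x_3$. Define

$$W_2=\Phi(\zeta/y),\qquad W_3=\frac1{s^2}\int_1^y\Big(\frac1{G(\eta)}-1\Big)\frac{d\eta}\eta .$$

Then $\dot W_2=g(x_2+x_3)(x_1-x_3-s^2x_2)$ and $\dot W_3=gx_2x_3$. By (5.11), the function $W=(1+1/s)W_1+W_2+(1+s)^2W_3$ satisfies

$$\dot W\le-g\Big(x_3+\frac{x_1}{2s}-sx_2\Big)^2-c_0\,g\,x_1^2 .$$

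If $W$ is constant, then $x_1\equiv0$ and $x_3\equiv sx_2$. Hence $\dot y/y=s(1-G(y))$. Every solution of this equation other than $y\equiv1$ leaves each compact subset of $(0,y_{\max})$. So $y\equiv1$, and then $g\equiv\zeta\equiv\xi\equiv u\equiv1$. This proves (a).

*Step 3: the characteristic equation.* Let $\operatorname{Re}\lambda\ge0$ and put $\Gamma=\int(\sigma-1)(\lambda+\sigma)^{-1}dp$. Then $\hat K/\hat Q=1+\lambda\Gamma$, and

$$\Delta/\hat Q=(\lambda+s^2+m)\,\lambda(1-\Gamma)+m .$$

The Cauchy–Schwarz and Jensen inequalities give

$$|\Gamma|^2\le\int\Big(1-\frac1\sigma\Big)dp\int\frac{\sigma(\sigma-1)}{|\lambda+\sigma|^2}\,dp\le\frac H{H+1}\operatorname{Re}\Gamma .$$

Suppose that $\Delta(\lambda)=0$. Put $x_1=\lambda\Gamma$, $x_3=x_1-\lambda$ and $x_2=\lambda x_3/m$. Then $(\lambda+s^2+m)x_3=m$. Thus $x_3\ne0$ and $\lambda(x_2+x_3)=x_1-x_3-s^2x_2$.

Apply (5.11) to the real parts and to the imaginary parts of the $x_i$, and add. Without their positive weights, the three terms on the left become

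$$|\lambda|^2\Big(\operatorname{Re}\Gamma-\Big(1+\frac1H\Big)|\Gamma|^2\Big),\qquad|x_2+x_3|^2\operatorname{Re}\lambda,\qquad\frac{|x_3|^2}{m}\operatorname{Re}\lambda .$$

These are nonnegative, while the right side is nonpositive, so all terms vanish. Hence $\operatorname{Re}\lambda=0$, $x_1=0$ and $x_3=sx_2$. The last equality gives $\lambda=m/s>0$, a contradiction. This proves (b). ◁

**Proof of Theorem 3:** The kernels $K$ and $Q$ are positive on the same set. On it, $\ell=Q/K$ takes values in $[\ell_0,c\ell_0]$, where $\ell_0=\langle k,r\rangle/(R\langle q,r\rangle)$. Since $\int K\ell=1$, we have $\ell_0\le1\le c\ell_0$.

For a permanent solution, $\rho=\xi/\zeta\le1/\ell_0\le c$, and so $g\zeta\ge\ell_0u$. Since $Q\le\|q\|_\infty e^{-Da}/\langle q,r\rangle$, formula (5.2) gives

$$\zeta\le\Lambda y .\tag{5.13}$$

The function $\tilde K(a)=K(a)u(t-a)/\xi(t)$ is a probability density. It satisfies $\int\tilde K\ell=1/\rho$ and $\int K\ln(K/\tilde K)=J$, with $J$ as in (5.10). Put $\tau=\frac12\|K-\tilde K\|_1$. Then $|1/\rho-1|\le(c-1)\ell_0\tau$, and Pinsker's inequality gives $2\tau^2\le J$. Hence $(\rho-1)^2\le(c-1)^2J/2$. Since $(e^x-1-x)/x^2$ is increasing, it follows that

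$$e^{\rho-1}-\rho\le\tfrac12(e^{c-1}-c)J.\tag{5.14}$$

Define

$$W=\bar K*\Phi(u)-\frac1D\int_1^y\ln G(\eta)\,\frac{d\eta}\eta .$$

By (2.4) and (5.10),

$$\dot W=-J-(g-1)\Big(\frac1y-1\Big)\xi-\frac\zeta y\big[g\ln g-(g-1)\rho\big].$$

The minimum of the square bracket over $g>0$ is $\rho-e^{\rho-1}$. Thus (5.13) and (5.14) give

$$\dot W\le-\Big(1-\frac\Lambda2(e^{c-1}-c)\Big)J-(g-1)\Big(\frac1y-1\Big)\xi\le0 .$$

If $W$ is constant, then $y\equiv1$, so $\zeta\equiv1$, and $J\equiv0$. The last identity makes $u(t-\cdot)$ constant on $\{K>0\}$ for every $t$. This set contains an interval, so $u$ is constant and equals $1$. This proves (a).

At the equilibrium, (5.13) gives $\Lambda\ge1$. So (3.3) forces $c<3$, and

$$\int K(\ell-1)^2\le\frac{(c-1)^2\ell_0^2}{4}\le1 .$$

For $\operatorname{Re}\lambda\ge0$, the Cauchy–Schwarz inequality gives

$$|\hat Q-\hat K|^2=\Big|\int K(\ell-1)\big(e^{-\lambda a}-\hat K\big)\,da\Big|^2\le1-|\hat K|^2 .\tag{5.15}$$

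Therefore

$$\operatorname{Re}\Big[(1-\hat K+\hat Q)\,\overline{(1-\hat K)}\Big]\ge\frac{1-|\hat K|^2+|1-\hat K|^2}2-|\hat Q-\hat K|\,|1-\hat K|\ge0 .$$

It follows that $\operatorname{Re}\big[\Delta\,\overline{(1-\hat K)}\big]\ge D|1-\hat K|^2$. If $\Delta(\lambda)=0$, then $\hat K=1$, and (5.15) gives $\hat Q=1$. But then $\Delta=m\ne0$. This proves (b). ◁

**Proof of Corollary 1:** Cases (a) and (c) follow from Theorem 1(i) and Theorem 2. In case (b), a nonnegative concave function on $\mathbb R_+$ has a nonnegative, nonincreasing derivative, so Theorem 1(ii) applies. In case (d), take $R=\sup k$ and $c=2$. Since $\mu(S^*)\le D/\inf k$, we have $\Lambda\le2$, and (3.3) follows from $2(e-2)<2$. ◁

**Proof of Proposition 1:** Choose the unit of time so that $D=1$, and put $N=\mu(S^*)k(0)>9$. System (2.4) gives the closed equations

$$\dot\xi=N(G(y)-1)\xi,\qquad\dot\zeta=G(y)\xi-\zeta,\qquad\dot y=G(y)\zeta-y .$$

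The choice of $S_{in}$ gives $G'(1)=-1$. The characteristic polynomial at $(1,1,1)$ is then $(\lambda+1)^3+N-1$. Two of its roots have real part $\frac12(N-1)^{1/3}-1>0$, so $(1,1,1)$ is unstable.

The functionals $\langle k,\cdot\rangle$, $\langle q,\cdot\rangle$ and evaluation at $a=0$ are linearly independent on continuous functions with compact support. Hence every point near $(1,1,1)$ comes from a state in $X$ near $(f^*,S^*)$. Since $(\xi,\zeta,y)$ depends continuously on the state, $(f^*,S^*)$ is unstable. ◁

## 6. Conclusions

For the classes treated here, global stability of the age-structured chemostat can be read off from the life history and the dilution rate alone. In the model of Toth and Kot with moderate mortality, maturation never destabilizes the equilibrium. Without mortality, completely monotone senescence cannot destabilize it below nine offspring per residence time, and this number is optimal.

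We have not determined whether the restriction $L\le D/2$ in Corollary 1(a) can be removed for general nondecreasing fertility. The linearization is stable for every $L$, so a counterexample would have to be nonlinear. We have also not treated hump-shaped fertility outside the range of Theorem 3, and we do not claim that (3.2) is optimal for $L>0$.

## Appendix

**Proof of Lemma 4:** Put $n=gx/z$, and denote the left side of the inequality by $F$.

Suppose that $g\le1$. Since $\alpha n-1-\ln n\ge\ln\alpha$ for every $\alpha>0$,

$$F=n\big(1+z(1/g-1)\big)-1-\ln n+zg\ln g\ \ge\ \ln\big(1+z(1/g-1)\big)+zg\ln g .$$

The right side is concave in $z$ and vanishes at $z=0$. It is therefore enough to treat $z=3$, that is, to show that $j(g)=\ln(3/g-2)+3g\ln g\ge0$. We have $j(1)=0$ and

$$\frac{j'(g)}3=1+\ln g-\frac1{g(3-2g)}\le g-\frac1{g(3-2g)}\le0,$$

because $g^2(3-2g)\le1$. Hence $j\ge0$ on $(0,1]$.

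Suppose that $g>1$. Then

$$F=\Phi(n)-x\Big[g-1-\frac{g^2\ln g}n\Big].$$

If the bracket is nonpositive, then $F\ge0$. Otherwise $n>g^2\ln g/(g-1)>1$, and so $\Phi(n)\ge(n-1)^2/(2n)$. Using $x\le3$, we obtain

$$F\ge\frac n2+\frac{1+6g^2\ln g}{2n}-(3g-2)\ \ge\ \sqrt{1+6g^2\ln g}-(3g-2).$$

The function $1+6g^2\ln g-(3g-2)^2$ and its derivative vanish at $g=1$, and its second derivative is $12\ln g\ge0$. It is therefore nonnegative for $g\ge1$, which gives $F\ge0$. ◁
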